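\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}^{\circ}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Positive solutions of a concave-convex problem in symmetric planar domains: Morse index, global exact multiplicity, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain which is symmetric and convex in two directions, and let $0\le q<1<p\le2$. We show that the Ambrosetti--Brezis--Cerami problem
\[
-\Delta u=\lambda u^q+u^p\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
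\]
has \textit{exactly} two solutions for \textit{every} $\lambda\in(0,\Lambda)$, where $\Lambda$ is the extremal parameter, and exactly one for $\lambda=\Lambda$. In these domains, which need not be convex, the count was known for small $\lambda$ by work of Damascelli, Grossi and Pacella. The result follows from a general spectral theorem: if $s\mapsto f(\sqrt s)$ is positive, nondecreasing and concave, then the linearization of $-\Delta u=f(u)$ at any positive solution has a positive second eigenvalue. Our approach combines a hodograph transformation, a dual maximum principle, and a bifurcation argument.
\end{abstract}

\section{Introduction}

When a sublinear term competes with a term of faster growth, positive solutions of elliptic problems tend to come in pairs. Existence of such pairs is well understood, but it is rarely known that there are no further solutions. For the indefinite Robin problem
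\[
-\Delta u=a(x)u^q\ \text{ in }\Omega,\qquad \partial_\nu u=\alpha u\ \text{ on }\partial\Omega,
\]
with $q<1$ close to $1$, Kaufmann, Ramos Quoirin and Umezu \cite[Theorem 1.5]{KRU1} found exactly two nontrivial solutions when $\alpha>0$ is small. In \cite[Theorem 1.3]{KRU2} they reached the whole existence range, provided that this range lies below the first nontrivial Steklov eigenvalue. A condition of this kind keeps the \textit{second} eigenvalue of the linearized operator positive, and the control of that eigenvalue is what separates local from global exactness.

Here we remove this obstacle, in a class of planar domains, for the model problem of the subject:
\[
\begin{cases}
-\Delta u=\lambda u^q+u^p&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\leqno{(P_\lambda)}
\]
Throughout, $\Omega$ is a smooth bounded domain, and a \textit{solution} is a function lying in $W^{2,r}(\Omega)$ for all $r<\infty$. By Hopf's lemma, solutions belong to
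\[
\Pc:=\{u\in C^1_0(\overline\Omega):u>0\text{ in }\Omega,\ \partial_\nu u<0\text{ on }\partial\Omega\}.
\]
The next statement collects what is known on their number.

\begin{theorem}\label{known}
Let $\Omega\subset\R^N$ and $0<q<1<p$, with $p\le\frac{N+2}{N-2}$ if $N\ge3$.
\begin{enumerate}
\item There is $\Lambda\in(0,\infty)$ such that $(P_\lambda)$ has at least two solutions for $0<\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$ \cite{ABC}.
\item If $\Omega$ is a ball and $N\ge3$, there are exactly two solutions for $0<\lambda<\Lambda$ \cite{Ta}; see \cite{APY,OS} for earlier results.
\item If $N=2$ and $\Omega$ is symmetric and convex in two orthogonal directions, there are exactly two solutions for $\lambda>0$ small \cite{DGP}.
\end{enumerate}
\end{theorem}

Assertion (ii) is proved by ODE methods. Assertion (iii) is a perturbation result, based on the uniqueness and nondegeneracy of the solution of $(P_0)$ \cite{Da,DGP}. For $(P_0)$ these properties have very recently been established in all convex planar domains \cite{BCDT,CLPZZ}, building on \cite{Li}. The arguments for $(P_0)$ rely on its scale invariance, which is lost when $\lambda>0$.

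From now on $N=2$. Our assumption on the domain is
\[
\begin{array}{l}
\text{there are linearly independent unit vectors $e_1,e_2$ such that every}\\
\text{line parallel to $e_i$ that meets $\Omega$ does so in a segment whose}\\
\text{midpoint lies on $\ell_i:=\{x\cdot e_i=0\}$, for $i=1,2$.}
\end{array}
\leqno{({\bf A.0})}
\]
When $e_1\perp e_2$ this is the class of Theorem \ref{known}(iii). It contains all smooth convex domains with two axes of symmetry, and also nonconvex ones such as a cross with rounded corners.

\begin{theorem}[Global exact multiplicity]\label{main}
Assume $(A.0)$ and $0\le q<1<p\le2$. Then there is $\Lambda\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item (Exactness) $(P_\lambda)$ has exactly two solutions for every $\lambda\in(0,\Lambda)$, exactly one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$.
\item (Structure) The solutions with $\lambda>0$ form one $C^\infty$ curve in $\R\times C_0^1(\overline\Omega)$, which turns only at $\lambda=\Lambda$. For $0<\lambda<\Lambda$ the two solutions are nondegenerate and ordered, $u_{1,\lambda}<u_{2,\lambda}$. The first is stable and increasing in $\lambda$, and the second has Morse index one.
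\item (Limiting behavior) As $\lambda\to0^+$ we have $u_{1,\lambda}\to0$ and $u_{2,\lambda}\to u_0$ in $C^1(\overline\Omega)$, where $u_0$ is the unique solution of $(P_0)$.
\end{enumerate}
\end{theorem}

The main step holds for a large class of equations. Consider
\[
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\leqno{(P_f)}
\]
where $f\in C([0,\infty))\cap C^\infty((0,\infty))$ satisfies
\[
f(s)>0,\qquad f'(s)\ge0,\qquad sf''(s)\le f'(s)\qquad\text{for }s>0.
\leqno{({\bf A.1})}
\]
In other words, $s\mapsto f(\sqrt s)$ is positive, nondecreasing and concave. In particular
\begin{equation}\label{sub}
0\le sf'(s)\le2f(s).
\end{equation}
Given a solution $u$ of $(P_f)$, we set
\[
L:=-\Delta-f'(u),\qquad \Q(\phi):=\int_\Omega|\nabla\phi|^2-f'(u)\phi^2\quad\text{for }\phi\in H_0^1(\Omega).
\]
By \eqref{sub} we have $0\le f'(u)\le C/d$, where $d$ is the distance to $\partial\Omega$. Hardy's inequality then shows that $L$ has a discrete Dirichlet spectrum $\gamma_1(u)<\gamma_2(u)\le\cdots$.

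\begin{theorem}[Positivity of the second eigenvalue]\label{spec}
Assume $(A.0)$ and $(A.1)$. Then $\gamma_2(u)>0$ for every solution $u$ of $(P_f)$. Thus every solution has Morse index at most one, and every unstable solution is nondegenerate.
\end{theorem}

The same theorem settles the case $q\ge1$, which includes the planar Brezis--Nirenberg equation.

\begin{cor}[Uniqueness]\label{uniq}
Assume $(A.0)$ and $1\le q<p\le2$. Let $\lambda\ge0$, with $\lambda<\lambda_1$ if $q=1$. Then $(P_\lambda)$ has exactly one solution. It is nondegenerate and has Morse index one.
\end{cor}

\begin{rem}\strut
\begin{enumerate}
\item $(A.1)$ holds for all positive combinations of powers $s^r$ with $0\le r\le2$, and for sigmoidal terms such as $s^2/(1+s^2)$. No convexity or homogeneity of $f$ is required.
\item Some condition on $\Omega$ is needed in Theorem \ref{main}, since even $(P_0)$ can have several solutions in nonconvex domains \cite{Da}.
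\item We do not treat $p>2$, nor convex domains without symmetry. The bound $p\le2$ is essential to the estimates of Section \ref{secsup}, and we do not know whether Theorem \ref{main} needs it.
\end{enumerate}
\end{rem}

To prove Theorem \ref{spec} we take as coordinates the angle $\theta$ of $-\nabla u$ and the function $t=\frac12|\nabla u|^2+F(u)$, where $F'=f$. They map a punctured neighborhood of the maximum point onto a cylinder. Outside this neighborhood, symmetry and Wirtinger's inequality make the contribution to $\Q$ nonnegative. On the cylinder, the eigenvalue bound becomes a maximum principle for the operator $|\nabla u|^4\partial_t^2+\partial_\theta^2+1$. We construct a positive supersolution for it from the one-dimensional solutions that are tangent to $u$.

Several ingredients have a history. The function $t$ is the classical $P$-function, see \cite{Sp}. The equation $\operatorname{div}(|\nabla u|^2\nabla\theta)=0$ is used, for instance, in \cite{HN}, and \eqref{SZ} below is a form of the geometric Poincar\'e formula of \cite{SZ}. Matching a solution at each point with a member of a model family is an idea of \cite{GM}, which is combined with an index argument in \cite{BCDT,CLPZZ}; our use of it is different. Lemma \ref{convex} rests on the well-known substitution $u^{1-q}$, cf. \cite{BPT} and the test function $u^{-q}$ in \cite{KRU1}.

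Section \ref{secspec} proves Theorem \ref{spec}, assuming the existence of the supersolution, and Section \ref{secsup} constructs it. Theorem \ref{main} and Corollary \ref{uniq} are deduced in Section \ref{secexact}.

\subsubsection*{Notation}
\begin{itemize}
\item $F(s):=\int_0^sf$, $\ \Omega^*:=\Omega\setminus\{0\}$, $\ S^1:=\R/2\pi\mathbb Z$, and $n=n(\theta):=(\cos\theta,\sin\theta)$.
\item $\xi^\perp:=(-\xi_2,\xi_1)$ for $\xi\in\R^2$.
\item $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$, and $\phi_1>0$ is its eigenfunction with $\max\phi_1=1$.
\item $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $w^\pm:=\max\{\pm w,0\}$.
\end{itemize}

\section{Proof of Theorem \ref{spec}}\label{secspec}

In this section and the next, $(A.0)$ and $(A.1)$ hold and $u$ solves $(P_f)$. Note that $u\in C^\infty(\Omega)$ and that $\Omega$ is simply connected.

The product of the reflections in $\ell_1$ and $\ell_2$ is a nontrivial rotation that preserves $\Omega$. We may assume that it has finite order: otherwise $\Omega$ is a disc, and we choose $e_1\perp e_2$.

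The first lemma comes from the moving plane method \cite{GNN,BN}. We indicate the proof because $f$ need not be Lipschitz at $0$.

\begin{lem}[Monotonicity]\label{mp}
For $i=1,2$, the function $u$ is symmetric with respect to $\ell_i$, and $\nabla u\cdot e_i\ne0$ in $\Omega\setminus\ell_i$. The origin is the only critical point of $u$, and $D^2u(0)$ is negative definite.
\end{lem}

\begin{proof}
For $c\ge0$ let $\Sigma_c:=\{x\in\Omega:x\cdot e_i>c\}$, let $x^c$ be the reflection of $x$ in $\{x\cdot e_i=c\}$, and put $w_c(x):=u(x)-u(x^c)$ in $\Sigma_c$. Then $w_c\le0$ on $\partial\Sigma_c$. By \eqref{sub}, $f(s)/s^2$ is nonincreasing. Hence, on $\{w_c>0\}$,
\[
-\Delta w_c\le\frac{2f(u)}{u}\,w_c\le\frac Cd\,w_c.
\]
The Hardy and Poincar\'e inequalities give
\[
\|\nabla w_c^+\|_2^2\le C\|\nabla w_c^+\|_2\|w_c^+\|_2\le C|\{w_c>0\}|^{1/2}\|\nabla w_c^+\|_2^2.
\]
So $w_c\le0$ as soon as $\{w_c>0\}$ has small measure.

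Whenever $w_c\le0$, this function is subharmonic, because $f$ is nondecreasing. If moreover $c>0$, then $w_c<0$ in $\Sigma_c$, and Hopf's lemma gives $\nabla u\cdot e_i<0$ on $\Omega\cap\{x\cdot e_i=c\}$. The usual continuity argument now moves $c$ down to $0$. Repeating it with $-e_i$ proves the first assertion.

A critical point must lie on both $\ell_1$ and $\ell_2$. By symmetry each $e_i$ is an eigenvector of $D^2u(0)$. Hopf's lemma, applied to $\nabla u\cdot e_i$ in $\Sigma_0$, shows that the corresponding eigenvalue is negative.
\end{proof}

We define $\rho>0$ and $\theta\in S^1$ in $\Omega^*$, and $t$ in $\Omega$, by
\[
\nabla u=-\rho\,n(\theta),\qquad t:=\tfrac12|\nabla u|^2+F(u).
\]
Since $\nabla t=(D^2u-\Delta u\,I)\nabla u$, $\ \rho^2\nabla\theta=u_{x_1}\nabla u_{x_2}-u_{x_2}\nabla u_{x_1}$, and $L(\rho\,n(\theta))=0$, we find that
\begin{equation}\label{conj}
\nabla t=\rho^2(\nabla\theta)^\perp,\qquad L\rho=-\rho|\nabla\theta|^2\qquad\text{in }\Omega^*.
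\end{equation}
With $M:=F(u(0))$, Taylor's formula gives
\[
t=M-\tfrac12\det D^2u(0)\,|x|^2+O(|x|^3).
\]
Thus the origin is a nondegenerate local maximum of $t$.

By \eqref{conj}, $\operatorname{div}(\rho^{-2}\nabla t)=0$ in $\Omega^*$, and $t$ is not constant there. We shall use the theorem of Hartman and Wintner \cite{HW}: near a critical point, a nonconstant solution of such an equation differs from its critical value by a nonzero homogeneous harmonic polynomial of degree $k\ge2$, up to terms of higher order in $C^1$. Hence the zeros of $\nabla t$ in $\Omega^*$ are isolated and have negative index.

\begin{prop}[Hodograph coordinates]\label{coord}
There are $M_0\in[0,M)$ and an open set $D\subset\Omega$ containing the origin such that:
\begin{enumerate}
\item $(t,\theta)$ is a diffeomorphism of $D\setminus\{0\}$ onto $Z:=(M_0,M)\times S^1$.
\item For every regular value $c$ of $t$, the set $\{t=c\}\setminus D$ is a union of noncompact components of $\{t=c\}$. Along each of them $\theta$ is strictly monotone and stays in a half circle.
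\end{enumerate}
\end{prop}

\begin{proof}
By a \textit{loop} we mean a compact component of a level set $\{t=c\}$ on which $\nabla t\ne0$. Loops exist for $c<M$ close to $M$. A loop is a smooth Jordan curve whose interior lies in $\Omega$. By the strong maximum principle it encloses the origin, and $t>c$ inside it.

So $\nabla t$ points inwards along the loop. Its zero at the origin has index $1$ and any other zero has negative index. By the Poincar\'e--Hopf theorem, $\nabla t$ has no other zero inside the loop.

By \eqref{conj}, $\theta$ is strictly monotone along the loop. It has degree one there, since $\nabla u$ has a single zero, of index $1$. Hence $\theta$ maps the loop bijectively onto $S^1$. The integral curves of $\nabla t$ issuing from the loop fill its punctured interior and tend to the origin, and $\theta$ is constant on each of them. Therefore $(t,\theta)$ is a diffeomorphism of the punctured interior onto $(c,M)\times S^1$.

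Loops are nested. Let $D$ be the union of their interiors and $M_0$ the infimum of their levels. Then (i) holds. Every loop lies in $D$, because the neighboring level curves are loops too. Conversely, by (i), a component of $\{t=c\}$, $c\neq M$, that meets $D$ is a loop.

Let now $c$ be a regular value and $\Gamma$ a component of $\{t=c\}$ outside $D$. Then $\Gamma$ is noncompact, hence homeomorphic to $\R$, and $\theta$ is strictly monotone along $\Gamma$ by \eqref{conj}. If $\Gamma$ meets $\ell_i$, then it is invariant under the reflection in $\ell_i$. If it met both lines, it would be invariant under a rotation of finite order that has no fixed point on $\Gamma$. This is impossible, as every homeomorphism of $\R$ of finite order has a fixed point. So $\Gamma$ misses some $\ell_i$. By Lemma \ref{mp}, $n(\theta)\cdot e_i$ has a fixed sign on $\Gamma$.
\end{proof}

We regard functions on $D\setminus\{0\}$ as functions on $Z$. From \eqref{conj} we get
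\begin{equation}\label{jac}
dt\,d\theta=\rho^2|\nabla\theta|^2dx,\qquad|\nabla\eta|^2=(\rho^4\eta_t^2+\eta_\theta^2)|\nabla\theta|^2,\qquad x_t=\rho^{-2}x_\theta^\perp,
\end{equation}
where $x=x(t,\theta)$ is the inverse map.

\begin{lem}[Reduction to the cylinder]\label{red}
Let $\phi\in C_c^\infty(\Omega^*)$ and $\eta:=\phi/\rho$. Then
\[
\Q(\phi)\ge\iint_Z\left(\rho^4\eta_t^2+\eta_\theta^2-\eta^2\right)dt\,d\theta.
\]
\end{lem}

\begin{proof}
The second identity in \eqref{conj} gives
\begin{equation}\label{SZ}
\Q(\phi)=\int_\Omega\rho^2\left(|\nabla\eta|^2-|\nabla\theta|^2\eta^2\right).
\end{equation}
By \eqref{jac}, the integral over $D$ is the right-hand side of the desired inequality.

On $\Omega\setminus D$ we apply Sard's theorem and the coarea formula to $t$. We have $|\nabla t|=\rho^2|\nabla\theta|$, and $|d\theta|=|\nabla\theta|\,ds$ along level curves. Dropping the normal derivative of $\eta$, we see that the integral over $\Omega\setminus D$ is at least
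\[
\int_\R\sum_\Gamma\int_\Gamma(\eta_\theta^2-\eta^2)\,|d\theta|\,dc,
\]
where $\Gamma$ runs over the components of $\{t=c\}\setminus D$. By Proposition \ref{coord}(ii), the restriction of $\eta$ to $\Gamma$ is a compactly supported function of $\theta$ in an interval of length at most $\pi$. Each term is therefore nonnegative, by Wirtinger's inequality.
\end{proof}

The following result is proved in Section \ref{secsup}.

\begin{prop}[A positive supersolution]\label{super}
There is $z\in C^\infty(Z)$ such that
\[
z>0\qquad\text{and}\qquad\rho^4z_{tt}+z_{\theta\theta}+z<0\qquad\text{in }Z.
\]
\end{prop}

Because the last inequality is strict, we can fix $A\in C^\infty(Z)$ with
\begin{equation}\label{A}
0<A<\rho^4\qquad\text{and}\qquad Az_{tt}+z_{\theta\theta}+z<0\qquad\text{in }Z.
\end{equation}

\begin{lem}[A Poincar\'e inequality]\label{poin}
Let $Z_\delta:=(M_0+\delta,M-\delta)\times S^1$ with $\delta>0$ small. For every $\eta\in H^1(Z_\delta)$,
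\[
\iint_{Z_\delta}\left(A\eta_t^2+\eta_\theta^2-\eta^2\right)\ge-\frac1{|Z_\delta|}\Big(\iint_{Z_\delta}\eta\Big)^2.
\]
\end{lem}

\begin{proof}
It is enough to show that a solution of the Neumann eigenvalue problem
\[
(A\eta_t)_t+\eta_{\theta\theta}+\kappa\eta=0\ \text{ in }Z_\delta,\qquad\eta_t=0\ \text{ on }\partial Z_\delta,
\]
with $\kappa<1$, is constant. The function $y:=\eta_t$ vanishes on $\partial Z_\delta$ and satisfies
\[
(Ay)_{tt}+y_{\theta\theta}+\kappa y=0.
\]
The formal adjoint of this operator is $A\partial_t^2+\partial_\theta^2+\kappa$. By \eqref{A} it has a strict supersolution that is positive on $\overline{Z_\delta}$, so it satisfies the maximum principle. We may thus solve
\[
A\zeta_{tt}+\zeta_{\theta\theta}+\kappa\zeta=y\ \text{ in }Z_\delta,\qquad\zeta=0\ \text{ on }\partial Z_\delta.
\]
Multiplying by $y$ and integrating by parts gives $\iint y^2=0$. Hence $\eta=\eta(\theta)$ and $\eta''+\kappa\eta=0$ on $S^1$, so that $\eta$ is constant.
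\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Set $I(\phi):=\int_D\rho|\nabla\theta|^2\phi$. The weight is at most $|D^2u|^2/\rho$. This function is $O(|x|^{-1})$ at the origin, and $\rho$ is bounded below away from the origin. So the weight lies in $L^{3/2}(\Omega)$, and $I$ is continuous on $H_0^1(\Omega)$.

For $\phi\in C_c^\infty(\Omega^*)$ and $\eta=\phi/\rho$ we have $I(\phi)=\iint_Z\eta$. Combining Lemmas \ref{red} and \ref{poin} and letting $\delta\to0$, we obtain
\begin{equation}\label{key}
\Q(\phi)+\frac{I(\phi)^2}{|Z|}\ge\iint_Z(\rho^4-A)\,\eta_t^2.
\end{equation}
Since $C_c^\infty(\Omega^*)$ is dense in $H_0^1(\Omega)$, Fatou's lemma extends \eqref{key} to all $\phi\in H_0^1(\Omega)$.

Suppose that $\gamma_2(u)\le0$. Choose $\phi\not\equiv0$ in the span of the first two eigenfunctions with $I(\phi)=0$. Then $\Q(\phi)\le0$, so \eqref{key} forces $\Q(\phi)=0$ and $\eta_t\equiv0$ in $Z$. As $\gamma_1(u)<\gamma_2(u)\le0$, the equality $\Q(\phi)=0$ implies $L\phi=0$.

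In $D\setminus\{0\}$ we have $\phi=\rho\,\eta(\theta)$. By \eqref{conj},
\[
0=L\phi=-\rho|\nabla\theta|^2(\eta''+\eta).
\]
It follows that $\phi=b\cdot\nabla u$ in $D$ for some $b\in\R^2$, and then in all of $\Omega$ by unique continuation. But $\phi$ vanishes on $\partial\Omega$, where $\partial_\nu u<0$. So $b\cdot\nu\equiv0$ on $\partial\Omega$, that is, $b=0$. This contradicts $\phi\not\equiv0$.
\end{proof}

\section{Construction of the supersolution}\label{secsup}

We begin with some consequences of $(A.1)$. Put
\[
G:=\frac Ff,\qquad\psi:=G'+\frac5{12},\qquad\mu(s):=F(s)-\frac{sf(s)}3.
\]

\begin{lem}\label{f}
On $(0,\infty)$ the following assertions hold.
\begin{enumerate}
\item $f(s)/s^2$ and $F(s)/s^3$ are nonincreasing.
\item $\mu(s)/s$ is nonnegative and nondecreasing.
\item $\psi>0$, and $G\psi$ is increasing.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{sub}. Next, $\mu(0)=0$, $\ 3\mu'=2f-sf'\ge0$ and $3\mu''=f'-sf''\ge0$. This proves (ii).

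Let $b:=F/(sf)$ and $k:=Ff'/f^2\ge0$. The inequality $s\mu'\ge\mu$ reads $F\le sf-s^2f'/3$, that is, $k\le3b(1-b)$. Hence
\[
k\le\tfrac34\qquad\text{and}\qquad b\le\tfrac43-k,
\]
where the second bound uses $3(b-\frac23)^2\ge0$. Now $G'=1-k>0$, and by $(A.1)$,
\[
GG''=-k+2k^2-\frac{F^2f''}{f^3}\ge-k+2k^2-bk.
\]
Consequently
\[
(G\psi)'=(G')^2+GG''+\tfrac5{12}G'\ge4k^2-\tfrac{19}4k+\tfrac{17}{12}>0,
\]
since the discriminant of this polynomial is $-\frac5{48}$.
\end{proof}

For $\tau>0$ let $m=m(\tau):=F^{-1}(\tau)$. For $0\le s<m$ we define $\sigma(s,\tau):=\sqrt{2(\tau-F(s))}$ and
\[
W(s,\tau):=\int_0^s\sigma,\qquad V(s,\tau):=\int_s^m\sigma,\qquad Y(s,\tau):=\int_0^s\sigma^{-3},\qquad T(\tau):=\int_0^m\sigma.
\]
All integrals are taken in the first variable of $\sigma$. Here $\sigma$ is the slope at height $s$ of the one-dimensional solution with energy $\tau$. These functions are smooth for $0<s<m$, and
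\begin{equation}\label{VW}
V+W=T,\qquad V_s=-\sigma,\qquad V_\tau=\int_s^m\sigma^{-1},\qquad V_{\tau\tau}=T''+Y.
\end{equation}

The next two lemmas involve only $f$. The first will give the differential inequality for $z$, and the second its positivity.

\begin{lem}\label{U}
Let $U:=\tau V_\tau-\frac1{12}V$. Then $U+\sigma^4U_{\tau\tau}>0$ for $0<s<m$.
\end{lem}

\begin{proof}
We have $U_s=-\tau/\sigma+\sigma/12$, $\ \sigma_s=-f/\sigma$ and $\tau=F+\sigma^2/2$. It follows that $(U-G\sigma)_s=-\psi\sigma$. As $U-G\sigma\to0$ when $s\to m$, we get
\begin{equation}\label{UG}
U-G\sigma=\int_s^m\psi\sigma>0.
\end{equation}
Let $\Theta:=\sigma^{-4}U+U_{\tau\tau}$. Using $U_{s\tau\tau}=(2-\frac1{12})\sigma^{-3}-3\tau\sigma^{-5}$, we compute
\[
\Theta_s=4f\sigma^{-6}U-4\tau\sigma^{-5}+2\sigma^{-3}=4f\sigma^{-6}(U-G\sigma)>0.
\]
So it suffices to prove that $\Theta(0,\tau)\ge0$.

Set $g(\tau):=\tau^{-1/2}U(0,\tau)$. Since $\sigma(0,\tau)^4=4\tau^2$, we have
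\[
\Theta(0,\tau)=\tau^{-1/2}(\tau g')'.
\]
By \eqref{UG} and $G(0^+)=0$, we have $g=\int_0^m\psi\sqrt{2(1-F/\tau)}\,ds$. Differentiating and substituting $F(s)=\tau\xi$ gives
\[
\tau g'(\tau)=\int_0^m\frac{\psi\,F/\tau}{\sqrt{2(1-F/\tau)}}\,ds=\int_0^1(G\psi)\big(F^{-1}(\tau\xi)\big)\frac{d\xi}{\sqrt{2(1-\xi)}}.
\]
This is increasing in $\tau$ by Lemma \ref{f}(iii).
\end{proof}

Let us introduce the polynomial
\[
\chi(\xi):=\xi+\frac{\xi^4}4+\frac{3\xi^7}{28}-\frac59.
\]
It is increasing on $[0,1]$, and
\begin{equation}\label{chi}
\int_0^1\chi=\frac12+\frac1{20}+\frac3{224}-\frac59>0.
\end{equation}

\begin{lem}\label{T}
The function $\tau^{-5/6}T(\tau)$ is nondecreasing, and
\[
V_{\tau\tau}\ge\frac{T}{4\tau^2}\,\chi\Big(\frac WT\Big)\qquad\text{for }0<s<m.
\]
\end{lem}

\begin{proof}
We first estimate $T''$. Integration by parts gives $\int_0^m\sigma=\int_0^msf/\sigma$. Hence
\[
\tau T'-\tfrac56T=\int_0^m\frac\mu\sigma\,ds=m^{1/2}\int_0^1\frac{\mu(m\xi)}m\left(2\int_\xi^1\frac{f(m\zeta)}{m^2}\,d\zeta\right)^{-1/2}d\xi.
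\]
By Lemma \ref{f}, the last integral is nonnegative and nondecreasing in $m$. Its nonnegativity proves the first assertion. The factor $\tau^{-1/6}m^{1/2}=(m^3/F(m))^{1/6}$ is nondecreasing as well. So $\tau^{-1/6}(\tau T'-\frac56T)$ is nondecreasing, which means that
\begin{equation}\label{T2}
\tau^2T''+\tfrac5{36}T\ge0.
\end{equation}

Next we estimate $Y$. Fix $s$ and $\tau$, and put
\[
\varrho:=(F(s)/\tau)^{1/3},\qquad a:=s/\varrho,\qquad J(\varrho):=\int_0^\varrho\sqrt{1-\xi^3}\,d\xi.
\]
By Lemma \ref{f}(i), $F(r)/\tau\ge(r/a)^3$ for $r\le s$, and the reverse inequality holds for $r\ge s$. In particular $a\le m$, and
\[
W\le\sqrt{2\tau}\,aJ(\varrho),\qquad V\ge\sqrt{2\tau}\,a\big(J(1)-J(\varrho)\big).
\]
Thus $W/T\le J(\varrho)/J(1)\le\varrho/J(1)$. From $\sqrt{1-y}\ge1-y/2-y^2/2$ on $[0,1]$ we get $J(1)\ge1-\frac18-\frac1{14}>\frac45$. Since $(\frac45)^3>\frac12$, we conclude that
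\[
\frac{F(s)}\tau\ge\frac12\Big(\frac WT\Big)^3\qquad\text{for all }0<s<m.
\]
Now $Y_s=(4\tau^2)^{-1}(1-F/\tau)^{-2}W_s$, and $(1-y)^{-2}\ge1+2y+3y^2$ on $[0,1)$. Therefore
\[
Y\ge\frac T{4\tau^2}\int_0^{W/T}\Big(1+\xi^3+\frac34\xi^6\Big)d\xi=\frac T{4\tau^2}\Big(\chi\Big(\frac WT\Big)+\frac59\Big).
\]
Adding \eqref{T2}, divided by $\tau^2$, and recalling \eqref{VW} ends the proof.
\end{proof}

We return to the cylinder $Z$. From here on, $V$, $W$, $Y$, $U$ and their partial derivatives in $s$ and $\tau$ are evaluated at $(s,\tau)=(u(t,\theta),t)$, so that $\sigma=\rho$. The symbols $\partial_t$ and $\partial_\theta$ denote derivatives of the resulting functions on $Z$. We set
\[
h:=x\cdot n-V_\tau.
\]
The one-dimensional solution with the same value and gradient as $u$ at $x$ attains its maximum on the line $\{y\in\R^2:y\cdot n=h\}$.

\begin{lem}[The equation in hodograph form]\label{h}
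In $Z$ we have
\begin{equation}\label{heq}
h_t=-V_{\tau\tau},\qquad h_{\theta\theta}+h=\rho u_t-V_\tau=-\partial_tV,
\end{equation}
and
\begin{equation}\label{Weq}
\partial_t^2W+\partial_\theta^2Y+Y=0.
\end{equation}
Moreover, $h\to0$, $V\to0$ and $W\to T(M)$ as $t\to M$, uniformly in $\theta$.
\end{lem}

\begin{proof}
Since $\nabla u=-\rho n$, we have $n\cdot x_t=-u_t/\rho$ and $n\cdot x_\theta=-u_\theta/\rho$. By \eqref{jac},
\[
n^\perp\cdot x_\theta=-\rho^2\,n\cdot x_t=\rho u_t.
\]
As $V_{s\tau}=-1/\rho$, it follows that
\[
h_t=-V_{\tau\tau},\qquad h_\theta=x\cdot n^\perp,\qquad h_{\theta\theta}=\rho u_t-x\cdot n.
\]
This is \eqref{heq}. Differentiating the second identity of \eqref{heq} in $t$ gives $(\partial_\theta^2+1)V_{\tau\tau}=\partial_t^2V$, which is \eqref{Weq} by \eqref{VW}.

Finally, $x\to0$ as $t\to M$. The limits follow from $0\le V_\tau\le\rho/f(u)$ and $0\le V\le\rho^2V_\tau$.
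\end{proof}

\begin{lem}[A lower bound]\label{bar}
If $M_0<t_0\le t<M$, then $W\ge T(M)\,\dfrac{t-t_0}{M-t_0}$.
\end{lem}

\begin{proof}
The difference of the two sides is positive for $t=t_0$ and tends to $0$ as $t\to M$. If the assertion fails, this difference attains an interior minimum. There $\partial_t^2W\ge0$, $\ \partial_\theta W=0$ and $\partial_\theta^2W\ge0$. Since $W_s>0$, we get $u_\theta=0$ and $u_{\theta\theta}\ge0$. Since $Y_s>0$, this gives $\partial_\theta^2Y\ge0$. As $Y>0$, we contradict \eqref{Weq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
Define
\[
v(t,\theta):=\int_t^Mh(t',\theta)\,dt',\qquad z:=\frac v{12}+th.
\]
Integrating \eqref{heq} in $t$ gives $v_{\theta\theta}+v=V$ in the sense of distributions. Together with $v_t=-h$, this shows that $v$ and $z$ are smooth.

By \eqref{heq} and $V_{s\tau\tau}=\rho^{-3}$,
\[
z_{tt}=-U_{\tau\tau}-t\rho^{-3}u_t,\qquad z_{\theta\theta}+z=-U+t\rho u_t.
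\]
The terms containing $u_t$ cancel in the combination below, and Lemma \ref{U} yields
\[
\rho^4z_{tt}+z_{\theta\theta}+z=-(U+\rho^4U_{\tau\tau})<0.
\]

It remains to show that $z(t_0,\theta)>0$ for each $t_0\in(M_0,M)$. By Lemma \ref{h}, $h=\int_t^MV_{\tau\tau}\,dt'$. The integrand is bounded below on $(t_0,M)$, so Fubini's theorem gives
\[
z(t_0,\theta)=\frac1{12}\int_{t_0}^M(t+11t_0)\,V_{\tau\tau}\,dt.
\]
By Lemma \ref{bar} and the first assertion of Lemma \ref{T},
\[
\frac W{T(t)}\ge\xi(t):=\Big(\frac Mt\Big)^{5/6}\frac{t-t_0}{M-t_0}.
\]
We have $\xi'(t)=c\,t^{-11/6}(t+5t_0)$ for a constant $c>0$, so $\xi$ increases from $0$ to $1$ on $[t_0,M]$. Using the second assertion of Lemma \ref{T} and taking $\xi$ as the variable of integration, we obtain
\[
z(t_0,\theta)\ge\frac1{48c}\int_0^1\omega\,\chi(\xi)\,d\xi,\qquad\omega:=\frac{T(t)}{t^{5/6}}\cdot t^{2/3}\,\frac{t+11t_0}{t+5t_0}.
\]
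The weight $\omega$ is increasing. Indeed, its first factor is nondecreasing, and the logarithmic derivative of the rest equals
\[
\frac2{3t}-\frac{6t_0}{(t+5t_0)(t+11t_0)}\ge\frac2{3t}-\frac3{8t}>0.
\]
Since $\chi$ is increasing too, Chebyshev's integral inequality and \eqref{chi} give
\[
\int_0^1\omega\chi\,d\xi\ge\int_0^1\omega\,d\xi\int_0^1\chi\,d\xi>0.\qedhere
\]
\end{proof}

\section{Exact multiplicity and proof of Theorem \ref{main}}\label{secexact}

We now take $f(s)=\lambda s^q+s^p$ with $\lambda\ge0$, $\ 0\le q<p$ and $1<p\le2$. It satisfies $(A.1)$. The solutions of $(P_\lambda)$ are the zeros of
\[
\mathcal F:\R\times\Pc\to C_0^1(\overline\Omega),\qquad\mathcal F(\lambda,u):=u-(-\Delta)^{-1}(\lambda u^q+u^p).
\]
This map is $C^\infty$. Indeed, $u^r=d^{\,r}(u/d)^r$, the map $u\mapsto u/d$ is bounded and linear from $C_0^1(\overline\Omega)$ to $L^\infty(\Omega)$, and $\inf u/d>0$ for $u\in\Pc$.

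The derivative $\mathcal F_u$ is a compact perturbation of the identity. By Theorem \ref{spec} we have the following alternative at a solution $u$:
\begin{equation}\label{alt}
\text{either $\mathcal F_u$ is invertible, or $\gamma_1(u)=0$ and $\ker\mathcal F_u=\R\varphi$ with $\varphi\in\Pc$.}
\end{equation}

We shall also use the \textit{a priori} bound of Brezis and Turner \cite{BT}. In a smooth bounded planar domain, positive solutions are bounded in $L^\infty(\Omega)$ if $f(s)/s\to\infty$ and $f(s)/s^3\to0$ as $s\to\infty$. Here the bound is uniform for $\lambda\ge0$ in bounded sets. By elliptic regularity, the corresponding sets of solutions are relatively compact in $C_0^1(\overline\Omega)$.

\begin{lem}[Semistable solutions]\label{convex}
Let $0\le q<1$ and $\lambda,\tilde\lambda>0$. Let $u$ solve $(P_\lambda)$ and let $\tilde u$ solve $(P_{\tilde\lambda})$.
\begin{enumerate}
\item If $\gamma_1(u)=0$, then either $\tilde\lambda<\lambda$ or $(\tilde\lambda,\tilde u)=(\lambda,u)$.
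\item If $\gamma_1(u)>0$ and $\tilde\lambda\ge\lambda$, then $\tilde u\ge u$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\beta:=\tilde u/u$ and $w:=(\beta^{1-q}-1)/(1-q)$. The functions $\beta$, $1/\beta$ and $u\nabla\beta$ are bounded, so $uw\in H_0^1(\Omega)$. We have
\[
-\operatorname{div}(u^2\nabla\beta)=u^{q+1}(\tilde\lambda\beta^q-\lambda\beta)+u^{p+1}(\beta^p-\beta),\qquad Lu=(1-q)\lambda u^q-(p-1)u^p.
\]
From these identities we obtain
\begin{equation}\label{Luw}
L(uw)=(\tilde\lambda-\lambda)u^q+R,
\end{equation}
where
\[
R:=u^p\big(\beta^{p-q}-1-(p-q)w\big)+qu\,\beta^{-q-1}|\nabla\beta|^2.
\]
Since $p>1$, the function $\beta^{p-q}=(1+(1-q)w)^{(p-q)/(1-q)}$ is strictly convex in $w$. Hence $0\le R\le C/d$, and $R\equiv0$ only if $\tilde u\equiv u$.

By Hardy's inequality, \eqref{Luw} may be tested with any function in $H_0^1(\Omega)$. Testing with the first eigenfunction proves (i), and testing with $(uw)^-$ proves (ii).
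\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be the supremum of the values $\lambda>0$ for which $(P_\lambda)$ has a solution. For small $\lambda$, a small multiple of $(-\Delta)^{-1}1$ is a supersolution, and smaller multiples of $\phi_1$ are subsolutions. So $\Lambda>0$. For large $\lambda$ we have $f(s)>\lambda_1s$ for all $s>0$, and testing with $\phi_1$ shows that $\Lambda<\infty$.

Given a solution $u$, let $c>0$ be the largest constant with $u\ge c\phi_1$. Then $-\Delta u\ge\lambda c^q\phi_1$, so $c\ge\lambda c^q/\lambda_1$. Thus
\[
u\ge(\lambda/\lambda_1)^{1/(1-q)}\phi_1.
\]
Together with the upper bound, this shows that for every $\delta>0$ the solutions with $\lambda\ge\delta$ form a compact subset of $\R\times\Pc$.

In particular $(P_\Lambda)$ has a solution $u_\Lambda$. The implicit function theorem cannot apply at $u_\Lambda$, so $\gamma_1(u_\Lambda)=0$ by \eqref{alt}. By Lemma \ref{convex}(i), $u_\Lambda$ is the only solution of $(P_\Lambda)$, and every solution with $0<\lambda<\Lambda$ has $\gamma_1\ne0$. All such solutions are therefore nondegenerate. By compactness and the implicit function theorem, they form a finite number of disjoint $C^\infty$ graphs over $(0,\Lambda)$.

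We count these graphs near $\Lambda$. Let $\varphi\in\Pc$ span the kernel of $\mathcal F_u$ at $u_\Lambda$. Since $\int_\Omega u_\Lambda^q\varphi>0$, the vector $\mathcal F_\lambda$ is not in the range of $\mathcal F_u$. By \cite[Theorem 3.2]{CR}, the solutions near $(\Lambda,u_\Lambda)$ form a $C^\infty$ curve $(\lambda(r),u(r))$, $|r|<r_0$, with $u(0)=u_\Lambda$ and $u'(0)=\varphi$. We may assume that $u'(r)\in\Pc$ for all $|r|<r_0$.

For $r\ne0$ we have $\lambda(r)<\Lambda$, and so $\gamma_1(u(r))\ne0$. Differentiation gives
\[
Lu'(r)=\lambda'(r)\,u(r)^q.
\]
Testing with the first eigenfunction shows that $\lambda'(r)$ has the sign of $\gamma_1(u(r))$. In particular $\lambda'(r)\ne0$ for $r\ne0$, so $\lambda'>0$ for $r<0$ and $\lambda'<0$ for $r>0$. By compactness, all solutions with $\lambda$ close to $\Lambda$ lie on this curve. Hence there are exactly two graphs, and (i) is proved.

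Since $\gamma_1$ is continuous and does not vanish along the graphs, it is positive on one of them, $u_{1,\lambda}$, and negative on the other, $u_{2,\lambda}$. Lemma \ref{convex}(ii) and the strong maximum principle show that $u_{1,\lambda}$ is increasing and that $u_{1,\lambda}<u_{2,\lambda}$. With Theorem \ref{spec}, this proves (ii).

Finally we prove (iii). Picone's inequality gives $\int_\Omega|\nabla\phi|^2\ge\lambda\int_\Omega u^{q-1}\phi^2$ for every solution $u$. Therefore
\[
\Q(\phi)\ge(1-q)\|\nabla\phi\|_2^2-p\|u\|_\infty^{p-1}\|\phi\|_2^2.
\]
As $\gamma_1(u_{2,\lambda})<0$, we get $p\|u_{2,\lambda}\|_\infty^{p-1}\ge(1-q)\lambda_1$. So $u_{2,\lambda}$ converges, along a sequence $\lambda\to0^+$, to a solution of $(P_0)$.

Any solution $u_0$ of $(P_0)$ satisfies $\Q(u_0)<0$. By Theorem \ref{spec}, $\gamma_1(u_0)<0<\gamma_2(u_0)$. Hence $u_0$ is the limit of a locally unique branch of unstable solutions with $\lambda>0$, and this branch must be $u_{2,\lambda}$. It follows that $u_0$ is unique and that $u_{2,\lambda}\to u_0$. By the same local uniqueness, the monotone limit of $u_{1,\lambda}$ cannot be $u_0$, so it is $0$.
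\end{proof}

\begin{proof}[Proof of Corollary \ref{uniq}]
Every solution satisfies
\[
\Q(u)=-\int_\Omega\big((q-1)\lambda u^{q+1}+(p-1)u^{p+1}\big)<0.
\]
By Theorem \ref{spec} it is nondegenerate and has Morse index one. Testing the equation with $\phi_1$ gives
\[
\lambda_1\le\lambda\|u\|_\infty^{q-1}+\|u\|_\infty^{p-1}.
\]
So, when $\lambda$ varies in a compact subset of the admissible interval, the solutions stay away from $0$ and form a compact subset of $\R\times\Pc$. By the implicit function theorem their number does not depend on $\lambda$. It equals one for $\lambda=0$, by Theorem \ref{main}(iii).
\end{proof}

\end{document}
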